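\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tmap}{\mathcal{T}}
\newcommand{\Smap}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sa}{\mathrm{SA}}
\newcommand{\nn}{\N_{N,1}}
\newcommand{\ux}{\underline{x}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries A short proof of dense simultaneous approximation in nilsystems and of the multiplicative thickness of return-time sets}
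\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glasscock proved that each point of a minimal nilsystem simultaneously approximates a $\delta$-dense set of points along every reduced residue class to a suitable modulus, and that one modulus serves for a residual set of points. He deduced that typical return-time sets in any minimal system are multiplicatively thick in a coset of a congruence subsemigroup. We give short proofs of both theorems. The main step is an induction on the nilpotency class in which all computations take place in a compact abelian Lie group. Neither the prolongation relation nor the theory of rational points on nilmanifolds is needed. We also show that the residual set cannot be replaced by the whole space, which answers a question of Glasscock.
\end{abstract}

\section{Introduction}
\label{sec_intro}

A \emph{system} $(X,T)$ is a compact metric space with a continuous self-map. When $T$ is invertible, $x \in X$, and $L \subseteq \Z$, the set of points that $x$ \emph{simultaneously approximates} along $L$ is
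\[
\sa(x,L) = \big\{ y \in X \ \big| \ \forall \text{ finite } F \subseteq L, \ \forall \eps > 0, \ \exists m \in \N, \ \forall k \in F, \ d_X(T^{km}x,y) < \eps \big\},
\]
where $\N = \{1,2,\ldots\}$. This paper gives a new proof of the theorem of Glasscock \cite{G} on the denseness of these sets in nilsystems, together with its consequences for return times. We refer to the five main theorems of \cite{G} by the letters A--E, and otherwise follow the numbering of the arXiv version.

\subsection{Simultaneous approximation}

Furstenberg and Weiss \cite{FW} showed that in a minimal system, $x \in \sa(x,\N)$ for a residual set of points $x$. Glasner \cite{Gla} showed that if the system is also weakly mixing, then $\sa(x,\N) = X$ for a residual set of $x$. An irrational circle rotation behaves differently: there $\sa(x,\N) = \{x\}$, while $\sa(x,N\Z+n) = x + N^{-1}\Z$ for $n$ coprime to $N$. The principal result of \cite{G} extends this last phenomenon to all minimal nilsystems.

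\begin{Maintheorem}[{\cite[Thm.~A]{G}}]
\label{thm_A}
Let $(X,T)$ be a minimal nilsystem.
\begin{enumerate}[label=(\Roman*)]
\item For all $x \in X$ and $\delta > 0$, there is $N \in \N$ such that $\sa(x,N\Z+n)$ is $\delta$-dense in $X$ for every $n \in \Z$ coprime to $N$.
\item There is a residual set $\Omega \subseteq X$ with the following property. For all $\delta > 0$, there is $N \in \N$ such that $\sa(x,N\Z+n)$ is $\delta$-dense in $X$ for every $x \in \Omega$ and every $n \in \Z$ coprime to $N$.
\end{enumerate}
\end{Maintheorem}

\subsection{Return-time sets and multiple recurrence}

Write $R(x,U)$ for the set of times $m$ at which $T^m x \in U$, where $m$ ranges over $\Z$ if $T$ is invertible and over $\N$ otherwise. Let $\nn = \{1, N+1, 2N+1, \ldots\}$. A set of integers is \emph{multiplicatively thick in $I\nn$} if, for each finite $F \subseteq \nn$, it contains $ImF$ for some $m \in \nn$. Invertibility is not assumed in the next two theorems.

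\begin{Maintheorem}[{\cite[Thm.~B]{G}}]
\label{thm_B}
Every minimal system $(X,T)$ has a residual subset $\Omega$ with $T\Omega \subseteq \Omega$ and the following property. To each non-empty, open $U \subseteq X$ there corresponds $N \in \N$ such that for every $x \in \Omega$, the set $R(x,U)$ is multiplicatively thick in $I\nn$ for some $I \in \{1,\ldots,N\}$.
\end{Maintheorem}

\begin{Maintheorem}[{\cite[Thm.~C]{G}}]
\label{thm_C}
Let $(X,T)$ be minimal and $U \subseteq X$ be non-empty and open. There is $N \in \N$ with the following property. For each non-empty, open $V \subseteq X$, there is $I \in \{1,\ldots,N\}$ such that for every finite $F \subseteq \nn$, some $m \in \nn$ satisfies
\begin{equation}
\label{eqn_C}
V \cap \bigcap_{k \in F} T^{-Ikm} U \neq \emptyset.
\end{equation}
\end{Maintheorem}

We also recover the theorem on nil-Bohr sets \cite[Thm.~E]{G} in Corollary \ref{cor_nilbohr}, and the technical strengthening \cite[Thm.~4.7]{G} of Theorem \ref{thm_A} in Remark \ref{rmk_full}. The enhancement of van der Waerden's theorem \cite[Thm.~D]{G} is deduced there from Theorem \ref{thm_C} by a correspondence principle, and we have nothing to add to that deduction.

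\subsection{The method and its relation to earlier work}

We keep the starting point of \cite{G}. Let $Y_x \subseteq X^\Z$ be the closure of the set of sequences $(T^{km}x)_{k \in \Z}$, $m \in \Z$. A periodic sequence in $Y_x$ yields a simultaneously approximated point, so there are two tasks: to find many periodic sequences in $Y_x$, and to bound their periods as $x$ varies.

In \cite{G}, the first task is carried out by identifying an orbit closure as a subnilmanifold, invoking Leibman's theorem \cite{Lei} that its rational points are dense, and proving, in the spirit of Green and Tao \cite{GT}, that rational polynomial orbits are periodic. We argue instead by induction on the step. A periodic sequence is lifted through the last central extension and then corrected by a small polynomial with values in a compact abelian Lie group. The correction exists because torsion is dense in such groups.

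The second task is handled in \cite{G} by a continuity theorem for intersections of prolongation classes and a proof that the periodic orbits form a union of such classes. Here it follows from the first by compactness: the base points served by a given period form an open set.

The main new arguments are Lemma \ref{lem_abelian}, Theorem \ref{thm_dense}, and Lemma \ref{lem_uniform}. The proof of Theorem \ref{thm_A} quotes only the textbook facts listed in Section \ref{sec_facts}. To pass from nilsystems to general systems in Theorems \ref{thm_B} and \ref{thm_C}, we use, as \cite{G} does, the characteristic factor theorem of Glasner, Huang, Shao, Weiss, and Ye \cite{GHSWY}.

Lifting polynomial maps through a tower of abelian extensions is a familiar technique in higher-order Fourier analysis; see Szegedy \cite{Sz} and, for periodic maps, Candela, Gonz\'alez-S\'anchez, and Szegedy \cite[Sec.~4]{CGS}. In our setting the lift must in addition stay in a prescribed open subset of an orbit closure that has not been described algebraically. Other borrowed steps are credited where they occur.

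\subsection{Organization of the paper}

Section \ref{sec_prelim} contains background and notation. Theorem \ref{thm_A} is proved in Section \ref{sec_A}, and Theorems \ref{thm_B} and \ref{thm_C} in Section \ref{sec_B}. Section \ref{sec_final} gives two examples that mark the limits of Theorem \ref{thm_A}.

\section{Nilsystems and spaces of progressions}
\label{sec_prelim}

\subsection{Standard facts}
\label{sec_facts}

An \emph{$s$-step nilsystem} is a space $X = G/\Gamma$ with a map $Tx = gx$, where $G$ is an $s$-step nilpotent Lie group, $\Gamma$ is a discrete, cocompact subgroup, and $g \in G$. Like \cite{G}, we follow the conventions of \cite[Ch.~10]{HK}; neither $G$ nor $X$ need be connected. Let $G = G_1 \supseteq G_2 \supseteq \cdots \supseteq G_{s+1} = \{e\}$ be the lower central series.

\begin{enumerate}[label=(F\arabic*)]
\item \label{F_distal} Nilsystems are distal \cite[Ch.~11]{HK}. In a distal action of $\Z$ or $\Z^2$, every orbit closure is minimal. Factor maps between minimal distal actions are open \cite[Thms.~3.2, 8.1]{Fur}.

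\item \label{F_tower} If $s \geq 1$, then $A = G_s/(G_s \cap \Gamma)$ is a compact abelian Lie group. It acts freely and continuously on $X$, commuting with $T$. Its orbits are the fibers of the factor map $\pi$ from $X$ onto the $(s-1)$-step nilsystem $X' = G/G_s\Gamma$ \cite[Ch.~10]{HK}.

\item \label{F_poly} For $P: \Z \to G$, put $\partial P(k) = P(k+1)P(k)^{-1}$. Call $P$ \emph{polynomial} if $\partial^i P$ takes values in $G_i$ for $1 \leq i \leq s+1$. The polynomial sequences form a group under pointwise multiplication (Hall, Petresco, Lazard, Leibman), and the image of this group in $X^\Z$ is compact \cite[Ch.~14]{HK}.
\end{enumerate}

\smallskip
Recall also that a compact abelian Lie group, and hence each of its closed subgroups, is the product of a torus and a finite group.

\subsection{Spaces of progressions}

Let $(X,T)$ be a nilsystem, not necessarily minimal. Give $X^\Z$ the product topology, write $\ux$ for the constant sequence at $x$, and define, for $n \in \Z$,
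\[
(\Tmap w)(k) = Tw(k), \quad (\Smap w)(k) = T^k w(k), \quad (\sigma w)(k) = w(k+1), \quad (D_n w)(k) = w(nk).
\]
We use $\sigma$ and $D_n$ for group-valued sequences as well. A sequence $w$ is \emph{$N$-periodic} if $\sigma^N w = w$. Since $\Smap^m \ux = (T^{km}x)_k$, the spaces of interest are
\[
Y_x = \overline{\{\Smap^m \ux \mid m \in \Z\}} \qquad \text{and} \qquad W = \overline{\{\Smap^m \ux \mid m \in \Z, \ x \in X\}}.
\]
Every $w \in Y_x$ has $w(0) = x$. From $D_n \Smap^m \ux = \Smap^{nm}\ux$ and $\sigma \Smap^m \ux = \Smap^m \underline{T^m x}$ we get
\[
D_n Y_x \subseteq Y_x, \qquad D_n W \subseteq W, \qquad \sigma W = W.
\]
The maps $\Tmap$ and $\Smap$ commute and act in each coordinate by powers of $T$, so they generate a distal action. By \ref{F_distal}, the set $Y_x$ is minimal under $\Smap$. If $(X,T)$ is minimal, then $W$ is the orbit closure of any $\ux$ under $\langle \Tmap,\Smap \rangle$, so it is minimal under this group.

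The link with simultaneous approximation is the following observation from \cite[Sec.~4]{G}.

\begin{lemma}
\label{lem_link}
If $w \in Y_x$ is $N$-periodic and $n$ is coprime to $N$, then $w(1) \in \sa(x,N\Z+n)$.
\end{lemma}

\begin{proof}
Choose $n'$ with $nn' \equiv 1 \pmod N$. The sequence $D_{n'}w \in Y_x$ equals $w(1)$ throughout $N\Z+n$. Since $Y_x$ is minimal, this sequence lies in the closure of $\{\Smap^m\ux \mid m \in \N\}$.
\end{proof}

The next lemma is the usual generic continuity of orbit closures (cf.\ \cite{AG} and \cite[Thm.~4.6]{G}). The zeroth coordinate allows a direct proof.

\begin{lemma}
\label{lem_generic}
The set $\Omega_X$ of points $x$ for which $Y_x = \{w \in W \mid w(0) = x\}$ is residual and $T$-invariant.
\end{lemma}

\begin{proof}
Invariance follows from $\Tmap W = W$ and $\Tmap Y_x = Y_{Tx}$. For $O$ in a countable base of $X^\Z$, the set $V_O = \{x \mid \Smap^m \ux \in O \text{ for some } m\}$ is open, so its boundary is nowhere dense. Suppose that $x$ lies in none of these boundaries and that $w \in W$ has $w(0) = x$. Write $w = \lim_i \Smap^{m_i}\underline{x_i}$; then $x_i \to x$. If $O$ is a basic neighborhood of $w$, then $x_i \in V_O$ for large $i$, so $x \in \overline{V_O}$, and hence $x \in V_O$. Thus $Y_x$ meets every neighborhood of $w$, and $w \in Y_x$.
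\end{proof}

\section{Simultaneous approximation in nilsystems}
\label{sec_A}

\subsection{The last central extension}

Let $(X,T)$ be an $s$-step nilsystem with $s \geq 1$, and let $A$ and $\pi: X \to X'$ be as in \ref{F_tower}. Write $A$ additively and its action as $a \cdot x$. Both $\pi$ and this action are applied to sequences coordinatewise. Let
\[
\PP = \{p : \Z \to A \mid (\sigma - 1)^{s+1} p = 0\}.
\]
Each $p \in \PP$ has a unique expression $p(k) = \sum_{j=0}^s \binom{k}{j} a_j$ with $a_j \in A$. Thus $\PP \cong A^{s+1}$ is a compact abelian Lie group. It is mapped into itself by $\sigma$ and $D_n$, and its action on $X^\Z$ commutes with $\Tmap$ and $\Smap$.

\begin{lemma}
\label{lem_fibers}
\leavevmode
\begin{enumerate}[label=(\Roman*)]
\item If $v, w \in W$ and $\pi v = \pi w$, then $v = p \cdot w$ for some $p \in \PP$.
\item Let $Z = Y_x$, or let $(X,T)$ be minimal and $Z = W$. The map $\pi: Z \to \pi Z$ is open, and its fibers are the orbits of the closed subgroup $K = \{p \in \PP \mid p \cdot Z = Z\}$.
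\end{enumerate}
\end{lemma}

\begin{proof}
(I) The sequences $k \mapsto g^{km}h$, $h \in G$, are polynomial. By \ref{F_poly}, we may therefore write $w(k) = P(k)\Gamma$ and $v(k) = Q(k)\Gamma$ with $P$ and $Q$ polynomial. The sequence $P^{-1}Q$ is polynomial and takes values in $G_s\Gamma$. Since $G_s$ is central, the map $z\gamma \mapsto z(G_s \cap \Gamma)$, for $z \in G_s$ and $\gamma \in \Gamma$, is a homomorphism $G_s\Gamma \to A$. The image $p$ of $P^{-1}Q$ under it lies in $\PP$ and satisfies $v = p \cdot w$.

(II) Openness follows from \ref{F_distal}, and each $K$-orbit in $Z$ lies in a fiber. If $v, w \in Z$ lie in one fiber, take $p$ from (I). The minimal sets $p \cdot Z$ and $Z$ both contain $v$, so they coincide and $p \in K$.
\end{proof}

Note that $\pi Z$ is the corresponding space, $Y_{\pi x}$ or $W$, of the system $X'$.

\begin{lemma}
\label{lem_abelian}
Let $N \in \N$.
\begin{enumerate}[label=(\Roman*)]
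\item If $p \in \PP$ and $D_N p$ is torsion, then $p$ is torsion.
\item Let $K \leq \PP$ be a closed subgroup with $D_N K \subseteq K$, and let $p \in K$. The set of $q \in K$ for which $p + D_N q$ is torsion is dense in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) The image of $p$ in the rational vector space $A \otimes \Q$ is a polynomial that vanishes on $N\Z$, so its coefficients vanish. This says that $a_0,\ldots,a_s$ are torsion.

(II) Write $K$ as the product of a torus $K^\circ$ and a finite group. By (I), the kernel of $D_N$ on $K^\circ$ contains no circle, so it is finite. Hence $D_N K^\circ$ is a subtorus of $K^\circ$ of full dimension, that is, $D_N K^\circ = K^\circ$. We can therefore choose $q_0 \in K^\circ$ so that $p + D_N q_0$ lies in the finite factor. Adding a torsion element of $K$ to $q_0$ gives another solution, and the torsion elements are dense in $K$.
\end{proof}

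\subsection{Denseness of periodic sequences}

\begin{theorem}
\label{thm_dense}
For every nilsystem $(X,T)$ and every $x \in X$, the periodic sequences in $Y_x$ are dense in $Y_x$.
\end{theorem}

\begin{proof}
We induct on the step $s$. If $s = 0$, then $X$ is a point. Let $s \geq 1$, and let $K$ be the group from Lemma \ref{lem_fibers} for $Z = Y_x$. By that lemma and the freeness of the action,
\[
K = \{p \in \PP \mid p \cdot \ux \in Y_x\}.
\]
Since $D_n(p \cdot \ux) = (D_n p) \cdot \ux$ and $D_n Y_x \subseteq Y_x$, we have $D_n K \subseteq K$ for all $n$.

Let $O \subseteq Y_x$ be non-empty and open. The set $\pi O$ is open in $Y_{\pi x}$, so by induction there are $v \in O$ and $N \in \N$ such that $\pi v$ is $N$-periodic. As $v(0) = x$, the sequences $D_N v$ and $\ux$ of $Y_x$ have the same image under $\pi$. Thus $D_N v = p \cdot \ux$ for some $p \in K$. By Lemma \ref{lem_abelian} (II), there is $q \in K$ such that $t = p + D_N q$ is torsion and $q$ is close enough to $0$ that $w = q \cdot v$ lies in $O$. Then
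\begin{equation}
\label{eqn_torsion}
w(Nk) = t(k) \cdot x \qquad \text{for all } k \in \Z.
\end{equation}

We claim that $w$ is periodic. The sequence $\pi w = \pi v$ is $N$-periodic and $\sigma^N w \in W$, so Lemma \ref{lem_fibers} (I) gives $\sigma^N w = r \cdot w$ with $r \in \PP$. Evaluating at $Nk$ and using \eqref{eqn_torsion}, we find that $D_N r = \sigma t - t$, which is torsion. By Lemma \ref{lem_abelian} (I), $\ell r = 0$ for some $\ell \in \N$. The group $\PP[\ell] = \{u \in \PP \mid \ell u = 0\}$ is finite and $\sigma$-invariant, and
\[
\sigma^N(u \cdot w) = (\sigma^N u + r) \cdot w.
\]
So the injective map $\sigma^N$ permutes the finite set $\PP[\ell] \cdot w$, and some power of it fixes $w$.
\end{proof}

The next lemma makes the period uniform in the base point, at the cost of working in $W$ rather than in $Y_x$.

\begin{lemma}
\label{lem_uniform}
Let $(X,T)$ be a minimal nilsystem, $E \subseteq X$ be compact, and $O \subseteq W$ be an open set that meets $Y_x$ for every $x \in E$. There is $N \in \N$ such that for every $x \in E$, the set $O$ contains an $N$-periodic sequence $w$ with $w(0) = x$.
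\end{lemma}

\begin{proof}
We first show that $E_N = \{w(0) \mid w \in O \text{ is $N$-periodic}\}$ is open. Let $w \in O$ be $N$-periodic. Its $\Tmap$-orbit closure $Z \subseteq W$ consists of $N$-periodic sequences. Evaluation at $0$ is a factor map $(Z,\Tmap) \to (X,T)$ of minimal distal systems, so it is open by \ref{F_distal}. It therefore sends $O \cap Z$ to a neighborhood of $w(0)$ contained in $E_N$.

The open sets $E_{1!} \subseteq E_{2!} \subseteq E_{3!} \subseteq \cdots$ cover $E$ by Theorem \ref{thm_dense}, so one of them contains $E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_A}}

\begin{proof}
Let $\Omega = \Omega_X$ be the residual set from Lemma \ref{lem_generic}. Given $\delta > 0$, cover $X$ by open balls $U_1,\ldots,U_J$ of radius $\delta/2$, so that any set meeting all of them is $\delta$-dense. By minimality, each of the open sets $O_j = \{w \in W \mid w(1) \in U_j\}$ meets every $Y_x$. By Lemma \ref{lem_link}, it is enough to find $N$ such that each $O_j \cap Y_x$ contains an $N$-periodic sequence.

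(I) Given $x$, choose a periodic sequence in each $O_j \cap Y_x$ by Theorem \ref{thm_dense}, and let $N$ be a common period.

(II) Apply Lemma \ref{lem_uniform} to each $O_j$ with $E = X$, and let $N$ be a common multiple of the resulting periods. For all $x$ and $j$, the set $O_j$ contains an $N$-periodic $w$ with $w(0) = x$. If $x \in \Omega$, then $w \in Y_x$.
\end{proof}

\section{Multiplicative thickness of return-time sets}
\label{sec_B}

Theorems \ref{thm_B} and \ref{thm_C} require control of the congruence class of the time $m$ at which $\Smap^m \ux$ approaches a periodic sequence. We obtain this control for nilsystems and then pass to general systems.

\subsection{Congruence conditions in nilsystems}

Let $(X,T)$ be a nilsystem, and let $Z = Y_x$, or let $(X,T)$ be minimal and $Z = W$. For $M \in \N$, the set $D_M Z$ is the orbit closure of $\ux$ under $\langle \Smap^M \rangle$ or $\langle \Tmap,\Smap^M \rangle$, respectively, so it is minimal under that group. Its translates $\Smap^I D_M Z$ depend only on $I$ modulo $M$, cover $Z$, and are pairwise equal or disjoint. In particular, they are clopen in $Z$.

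Say that $C \in \N$ is \emph{stable} for $Z$ if $D_M Z = D_C Z$ for all positive multiples $M$ of $C$. Multiples of a stable integer are stable.

\begin{lemma}
\label{lem_stable}
Some $C \in \N$ is stable for $Z$.
\end{lemma}

\begin{proof}
Since $D_M Z \subseteq D_C Z$ when $C \mid M$, it suffices to show that $Z$ has finitely many clopen subsets, or equivalently finitely many connected components. This is trivial in step $0$, so assume it for $\pi Z$. Choose one fiber of $\pi: Z \to \pi Z$ over each component of $\pi Z$, and let $\Phi$ be their union. By Lemma \ref{lem_fibers}, each fiber is an orbit of a compact Lie group, so $\Phi$ has finitely many clopen subsets. A non-empty clopen subset of $Z$ has clopen image in $\pi Z$, so it meets $\Phi$. Applied to symmetric differences, this shows that a clopen subset of $Z$ is determined by its intersection with $\Phi$.
\end{proof}

\begin{lemma}
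\label{lem_times}
Let $(X,T)$ be a nilsystem, $U \subseteq X$ be open, $C$ be stable for $Y_x$, and $I, N \in \N$ with $C \mid N$. Suppose that $\Smap^I D_C Y_x$ contains an $N$-periodic $w$ with $w(1) \in U$. For every finite $F \subseteq N\Z+1$, the set $\{m \in N\Z+1 \mid ImF \subseteq R(x,U)\}$ is syndetic in $\Z$.
\end{lemma}

\begin{proof}
The set $\Smap^I D_C Y_x = \Smap^I D_{IN} Y_x$ is minimal under $\Smap^{IN}$ and contains $\Smap^I \ux$. So for a syndetic set of $\ell \in \Z$, the sequence $\Smap^{I(1+N\ell)}\ux$ lies in the neighborhood $\{v \mid v(k) \in U \text{ for all } k \in F\}$ of $w$.
\end{proof}

\begin{corollary}[{\cite[Thm.~E]{G}}]
\label{cor_nilbohr}
Let $(X,T)$ be a nilsystem, $x \in X$, and $U \subseteq X$ be open with $R(x,U) \neq \emptyset$. Let $L \subseteq \Z$ have upper Banach density zero. There are $I, N \in \N$ such that for every finite $F \subseteq N\Z+1$, some $m \in \nn$ satisfies $ImF \subseteq R(x,U) \setminus L$.
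\end{corollary}

\begin{proof}
The orbit closure of $x$ is minimal, so there is a positive $I \in R(x,U)$. Let $C$ be stable for $Y_x$. The open subset $\{w \in \Smap^I D_C Y_x \mid w(1) \in U\}$ of $Y_x$ contains $\Smap^I\ux$. By Theorem \ref{thm_dense}, it contains an $N$-periodic sequence, where we may assume that $C \mid N$ and $N \geq 2$. Then $0 \notin F$, so the integers $m$ for which $ImF$ meets $L$ have upper Banach density zero. They cannot include all positive members of the syndetic set in Lemma \ref{lem_times}.
\end{proof}

\begin{theorem}
\label{thm_congruence}
Let $(X,T)$ be a minimal nilsystem, $x_0 \in X$, and $C$ be stable for both $W$ and $Y_{x_0}$.
\begin{enumerate}[label=(\Roman*)]
\item The integer $C$ is stable for $Y_x$ for every $x \in \Omega_X$.
\item For each non-empty, open $U \subseteq X$, there is a multiple $N$ of $C$ such that for all $x \in \Omega_X \cup \{x_0\}$ and all $I \in R(x,U) + C\Z$, the set $\Smap^I D_C Y_x$ contains an $N$-periodic $w$ with $w(1) \in U$.
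\end{enumerate}
\end{theorem}

\begin{proof}
The maps $\Smap$ and $D_M$ preserve the zeroth coordinate. Hence for $x \in \Omega_X$, $I \in \Z$, and $M \in \N$,
\begin{equation}
\label{eqn_slice}
\Smap^I D_M Y_x = \{w \in \Smap^I D_M W \mid w(0) = x\}.
\end{equation}
This gives (I). In (II), we may treat one residue class $I$ modulo $C$ at a time and take a common multiple of the periods at the end. Put
\[
O = \{w \in \Smap^I D_C W \mid w(1) \in U\}, \qquad E = \bigcup_{\ell \in \Z} T^{-I-C\ell}U = \{x \mid I \in R(x,U) + C\Z\}.
\]
The set $O$ is open in $W$ and meets $Y_x$ for all $x \in E$. The set $E$ is open and $T^C E = E$, so it is a union of some of the finitely many $T^C$-minimal sets that partition $X$. Thus $E$ is compact, and Lemma \ref{lem_uniform} with \eqref{eqn_slice} gives one period for all $x \in E \cap \Omega_X$. If $x_0 \in E$, apply Theorem \ref{thm_dense} to the non-empty, open subset $O \cap \Smap^I D_C Y_{x_0}$ of $Y_{x_0}$.
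\end{proof}

\begin{remark}
\label{rmk_full}
Theorem \ref{thm_congruence} yields the finer statement \cite[Thm.~4.7]{G}, which is not needed below. Let $c$ be the number of components of $X$, and take $C$ divisible by $c$. For $J \in \Z$, the closure of $T^{J+C\Z}x$ is clopen and lies in the component of $T^J x$, so it equals that component. Cover each component by finitely many open subsets $U$ of diameter less than $\delta$, and let $N$ be a common multiple of $cC$ and the periods that (II) assigns to these sets.

Let $x \in \Omega_X \cup \{x_0\}$, $I \in \Z$, and $nn' \equiv 1 \pmod N$. By (II), the values $y = w(1)$ of the $N$-periodic sequences $w \in \Smap^{nI}D_C Y_x$ form a $\delta$-dense subset of the component of $T^{nI}x$. For each such $w$, the sequence $D_{n'}w$ lies in $\Smap^{n'nI}D_C Y_x = \Smap^I D_C Y_x$ and equals $y$ on $N\Z+n$. So for finite $F \subseteq N\Z+n$ and $\eps > 0$, the set
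\[
\{b \in \Z \mid d_X(T^{k(Cb+I)}x,y) < \eps \text{ for all } k \in F\}
\]
is the set of visit times of a point to a non-empty, open set in the projection of $(\Smap^I D_C Y_x,\Smap^C)$ to $X^F$. This system is totally minimal because $C$ is stable, and it is a nilsystem because it is an orbit closure in one \cite[Ch.~11, Thm.~9]{HK}. The set above is thus a totally minimal nil-Bohr set, as \cite[Thm.~4.7]{G} asserts.
\end{remark}

\subsection{General systems: proofs of Theorems \ref{thm_B} and \ref{thm_C}}

Let $(X,T)$ be minimal and invertible, and let $\pi: X \to X_\infty$ now denote the map onto its maximal infinite-step pro-nilfactor. The system $X_\infty$ is an inverse limit of minimal nilsystems \cite[Thm.~3.6]{DDMSY}. We use the standard fact that factor maps of minimal, invertible systems are semiopen: images of non-empty, open sets have non-empty interior. Consequently, preimages of residual sets are residual. Interiors are denoted by $(\cdot)^\circ$.

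\begin{theorem}[{\cite[Thm.~A]{GHSWY}}]
\label{thm_ghswy}
There are minimal, invertible systems $X^*$ and $X_\infty^*$, almost one-to-one factor maps $\alpha: X^* \to X$ and $\beta: X_\infty^* \to X_\infty$, and a factor map $\pi^*: X^* \to X_\infty^*$ with $\pi\alpha = \beta\pi^*$, such that the following holds. For each $d \geq 2$ and a residual set of $x \in X^*$, the orbit closure of $(x,\ldots,x)$ under $T \times T^2 \times \cdots \times T^d$ is a union of fibers of $\pi^* \times \cdots \times \pi^*$.
\end{theorem}

We need this theorem in the following known form, the linear case of \cite[Thm.~1.1]{GKLMRR}. We include the deduction for completeness.

\begin{lemma}
\label{lem_lift}
Let $F \subseteq \Z$ be finite and $U_k \subseteq X$, $k \in F$, be open. If $\bigcap_{k \in F} T^{-km}(\pi U_k)^\circ \neq \emptyset$ for some $m \in \Z$, then $\bigcap_{k \in F} T^{-km'}U_k \neq \emptyset$ for some $m' \in \Z$.
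\end{lemma}

\begin{proof}
Translating the indices and inserting sets $U_k = X$ changes neither condition, so assume that $F = \{1,\ldots,d\}$ with $d \geq 2$. Choose $x \in X^*$ in the residual set of Theorem \ref{thm_ghswy} so that $\pi\alpha x$ lies in the given open intersection and $\pi^* x$ is alone in its $\beta$-fiber. For each $k$, there is $u_k \in \alpha^{-1}U_k$ with $\pi\alpha u_k = \pi\alpha T^{km}x$. The point $\pi^* T^{km}x$ is also alone in its $\beta$-fiber, so $\pi^* u_k = \pi^* T^{km}x$. Hence $(u_1,\ldots,u_d)$ lies in the orbit closure of $(x,\ldots,x)$, and some $m'$ satisfies $T^{km'}\alpha x \in U_k$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
The natural extension $\{(x_i)_{i \in \Z} \mid Tx_i = x_{i+1}\}$ of $X$ is a minimal, invertible system with $X$ as a factor. Pulling back $U$ and $V$ to it, we may assume that $T$ is invertible.

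Choose a factor map $\rho$ from $X_\infty$ onto a minimal nilsystem $X'$ and a non-empty, open $U' \subseteq X'$ with $\rho^{-1}U' \subseteq (\pi U)^\circ$. Take $C$ and $N$ from Lemma \ref{lem_stable} and Theorem \ref{thm_congruence} for $X'$, $U'$, and any $x_0$. We may assume that $N \geq 2$.

Let $V$ be non-empty and open. By semiopenness, there is $z \in (\pi V)^\circ$ with $\rho z \in \Omega_{X'}$. Choose $I \in \{1,\ldots,C\}$ in $R(\rho z,U') + C\Z$. Given a finite $F \subseteq \nn$, put $F' = F \cup (1-N)F$, a subset of $N\Z+1$. By Theorem \ref{thm_congruence} and Lemma \ref{lem_times}, there is $\ell \in \Z$ such that $T^{Ik(1+N\ell)}z \in (\pi U)^\circ$ for all $k \in F'$. That is,
\[
z \in (\pi V)^\circ \cap \bigcap_{k \in F'} T^{-(INk)\ell}\big(\pi T^{-Ik}U\big)^\circ.
\]
The indices $0$ and $INk$, $k \in F'$, are distinct. Lemma \ref{lem_lift} therefore gives $\ell' \in \Z$ such that, with $m = 1 + N\ell'$,
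\[
V \cap \bigcap_{k \in F'} T^{-Ikm}U \neq \emptyset.
\]
By the choice of $F'$, a device taken from \cite[Lemma 5.1]{G}, both $m$ and $(1-N)m$ satisfy \eqref{eqn_C}. Both lie in $N\Z+1$, and one of them is positive.
\end{proof}

The last step is the Baire category argument of \cite[Sec.~5.4]{G}.

\begin{proof}[Proof of Theorem \ref{thm_B}]
Let $\eta: \widetilde{X} \to X$ be the natural extension. It suffices to treat sets $U$ in a countable base of non-empty, open sets. For each such $U$, take $N$ from Theorem \ref{thm_C} for $\widetilde{X}$ and $\eta^{-1}U$. For $j \in \N$, let $F_j = \{1,N+1,\ldots,jN+1\}$, and define the open set
\[
H(U,j) = \bigcup_{I=1}^N \ \bigcup_{m \in \nn} \ \bigcap_{k \in F_j} T^{-Ikm}U.
\]
If $t \geq 0$ and $V \subseteq X$ is non-empty and open, then Theorem \ref{thm_C}, applied to the open set $T^t\eta^{-1}V$, shows that $V$ meets $T^{-t}H(U,j)$. Hence $\Omega = \bigcap_{U,j,t} T^{-t}H(U,j)$ is residual, and $T\Omega \subseteq \Omega$.

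Let $x \in \Omega$. For every $j$, there are $I \leq N$ and $m \in \nn$ with $ImF_j \subseteq R(x,U)$. One value of $I$ occurs for infinitely many $j$, and $R(x,U)$ is multiplicatively thick in $I\nn$ for that value.
\end{proof}

\begin{remark}
If $(X,T)$ is totally minimal, then so are its natural extension and the nilsystem $X'$ above, and $R(\rho z,U') + C\Z = \Z$. So, as in \cite{G}, one may then take $I = 1$ in both theorems.
\end{remark}

\section{Two examples and an open end}
\label{sec_final}

\subsection{The residual set cannot be removed}

Lemma \ref{lem_uniform} applies to every base point, but the sequences it produces are known to lie in $Y_x$ only when $x \in \Omega_X$. Glasscock asked whether the modulus in Theorem \ref{thm_A} can nevertheless be chosen independently of $x \in X$ \cite[Question 6.5]{G}. It cannot.

\begin{theorem}
Let $\theta$ be an irrational real number, and consider the minimal nilsystem $T(x,y) = (x+\theta,\, y+2x+\theta)$ on $\T^2$. For every $N \in \N$, the point $x_N = \theta/(4N^2) \bmod 1$ satisfies
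\[
\sa\big((x_N,0),N\Z+1\big) \subseteq \{x_N\} \times \T.
\]
\end{theorem}

\begin{proof}
We have $T^n(x_N,0) = (x_N + n\theta,\, n\theta/(2N^2) + n^2\theta)$. Suppose that $T^{km_i}(x_N,0) \to (u,v)$ for $k \in \{1-N,1,1+N\}$. Pass to a subsequence along which $m_i\theta/(2N^2) \to a$ and $m_i^2\theta \to b$ in $\T$. Then $u = x_N + 2N^2a$, and $ka + k^2b = v$ for these three values of $k$. Subtracting the equation for $k=1$ from the other two gives
\[
Na + (N^2+2N)b = 0 \qquad \text{and} \qquad -Na + (N^2-2N)b = 0.
\]
Their sum is $2N^2b = 0$, and $N$ times their difference is $2N^2a + 4N^2b = 0$. So $2N^2a = 0$ and $u = x_N$.
\end{proof}

\subsection{Beyond nilsystems}

The proof of Theorem \ref{thm_dense} depends on the denseness of torsion, which can fail in compact abelian groups that are not Lie groups. Theorem \ref{thm_A} can fail with it. In a group rotation by $\theta$, if $y \in \sa(x,N\Z+1)$, then $m_i\theta$ and $(N+1)m_i\theta$ both tend to $y-x$ along some sequence, so $N(y-x) = 0$. In the $2$-adic odometer, which is torsion-free, it follows that $\sa(x,N\Z+1) = \{x\}$ for all $x$ and $N$. Thus Theorem \ref{thm_A} does not extend to inverse limits of minimal nilsystems (cf.\ \cite[Question 6.8]{G}).

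Theorems \ref{thm_B} and \ref{thm_C} do hold in all minimal systems, and the deep ingredient remaining in their proofs is the structure theory of the factor $X_\infty$.

\begin{question}
Can Theorem \ref{thm_C} be proved without passing to a nilsystem factor?
\end{question}

\end{document}
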